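\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{Transcendental Euclidean Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinitely many quartic number fields whose Euclidean minimum
with respect to a weighted norm, with an integer weight at a single prime
ideal, is transcendental. These minima are neither attained nor isolated,
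and they are algebraically independent.
\end{abstract}

\section*{Introduction}

Let $K$ be a number field with ring of integers $\OO_K$, and let $f$ be a
multiplicative function on $K$ with nonnegative real values. Put
$$ M(\xi,f)=\inf_{q\in\OO_K} f(\xi-q),\qquad
   M(\OO_K,f)=\sup_{\xi\in K}M(\xi,f). $$
The second number is the Euclidean minimum of $\OO_K$ with respect to $f$.
We call it {\em attained} if it equals some $M(\xi,f)$, and {\em isolated}
if it is not a limit of smaller values $M(\xi,f)$.

For $f=|N|$ the minimum is expected to be rational; for real quadratic fields
this conjecture goes back to Barnes and Swinnerton-Dyer \cite{BSD}. Cerri
\cite{Cer} proved it for unit rank at least $2$ (see also Shapira and Wang
\cite{SW}). Cavallar and Lemmermeyer \cite{CL} found that it fails for the
weighted norms $f_{\fp,c}$, in which a prime ideal $\fp$ counts as $c$ instead
of $N\fp$. In $\Q(\sqrt{69}\,)$, with $\fp\mid 23$ and $c$ large, the minimum
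is $\frac1{23}(75\sqrt{69}-600)$ and is not isolated. Recently Cardon
\cite{Car} determined the weights at the prime above $2$ for which
$\Z[\sqrt{14}\,]$ is Euclidean; the largest is an algebraic irrational. In
both examples the extremal value comes from an orbit of the unit group that
joins two periodic orbits, and such a value is necessarily algebraic.

We will show that the minimum need not be algebraic at all. There are a prime
$\ell$ and infinitely many fields $K=\Q(\sqrt{-3},\sqrt D\,)$, each with a
prime ideal $\fp$ of norm $\ell$, such that $M(\OO_K,f_{\fp,c})$ is
transcendental for every $c\ge\ell+1$ (Theorem \ref{TM}). The minimum is
given by a formula involving the Sturmian word of slope $1/\sqrt6$. As far as
we know, these are the first examples with a rational weight in which the
minimum is transcendental. Our rings are not Euclidean for $f_{\fp,c}$, and we
do not settle the conjecture for the usual norm.

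Following orbits under a unit is the method of \cite{BSD}; see Ramsey
\cite{Ram} for a symbolic version. The use of two quotients that are
incongruent modulo $\fp$ is due to Lenstra \cite{Len} and Clark \cite{Cla},
and approximating points selected by a $\fp$-adic condition occur in
\cite{CL}. Extremal problems for words under twisted lexicographic orders
appear, for one-sided shifts, in Kaneko and Steiner \cite{KS}. The
transcendence comes from a theorem of Masser \cite{Mas}. The new ingredient is
a unit that rotates the extremal points by $60^\circ$, which makes the
extremal word aperiodic. No computer calculations are used.

\section{Weighted norms}

For a prime ideal $\fp$ of $\OO_K$ and a real number $c>1$, Lenstra's
weighted norm \cite{Len} is given by $f_{\fp,c}(0)=0$ and
$$ f_{\fp,c}(\xi)=|N\xi|\,(c/N\fp)^{v_\fp(\xi)}. $$
Its values on a class $\xi+\OO_K$ form a discrete set. Hence
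$M(\xi,f_{\fp,c})$ is one of them, and is rational if $c$ is. The following
consequence of Cerri's work explains why we look at fields of unit rank $1$.

\begin{prop}
Let $K$ have unit rank at least $2$ and not be a CM field, and let
$c\ge N\fp$ be rational. Then $M(\OO_K,f_{\fp,c})$ is attained, isolated and
rational.
\end{prop}

\begin{proof}
By \cite{Cer}, for each $\eta>0$ only finitely many classes satisfy
$M(\xi,|N|)\ge\eta$. If $v_\fp(\xi)<0$, then
$M(\xi,f_{\fp,c})\le M(\xi,|N|)$. Otherwise choose $\xi$ in its class with
$v_\fp(\xi)=0$, and let $\ell$ be the rational prime in $\fp$. All elements of
$\xi+\ell\OO_K$ are $\fp$-units, so
$M(\xi,f_{\fp,c})\le\ell^{[K:\Q]}M(\xi/\ell,|N|)$. Thus only finitely many
classes satisfy $M(\xi,f_{\fp,c})\ge\eta$.
\end{proof}

From now on we write
$$ \zeta=e^{\pi i/3},\quad \omega=\zeta^2,\quad \theta=i\sqrt3,\quad
   R=\Z[\zeta],\quad \mu_3=\{1,\omega,\omega^2\}. $$

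\section{An extremal problem for words}

Let $z>0$ and $\alpha=\zeta z$. Let $P,Q\in\C$ and $C_0\ge1$ satisfy
\begin{equation}\label{EPQ}
 z/C_0\le|P|,|Q|\le C_0z,\qquad 215^\circ<\arg P,\ \arg Q<235^\circ .
\end{equation}
A {\em mark} of a word $\mathbf c=(c_n)\in\{0,1\}^\Z$ is an index $n$ with
$c_n=1$. Its value is
$$ \Phi_n(\mathbf c)=\Big|1+P\sum_{m\ge0}c_{n+m+1}\alpha^m\Big|\cdot
   \Big|1+Q\sum_{m\ge1}c_{n-m}\alpha^m\Big|. $$
Let $\varphi=\varphi_1\varphi_2\ldots=0101001\ldots$ be the word with
$\varphi_m=\lfloor(m+1)/\sqrt6\rfloor-\lfloor m/\sqrt6\rfloor$, and put
$$ F(\alpha)=\sum_{m\ge1}\varphi_m\alpha^m,\qquad
   \Phi_*=|1+PF(\alpha)|\,|1+QF(\alpha)|. $$
A finite word of length $N$ with $M$ ones has {\em slope} $M/N$.

\begin{prop}\label{PW}
Assume that $z$ is sufficiently small in terms of $C_0$.
\begin{enumerate}
\item[i)] If $\mathbf c$ is periodic and $\Phi_n(\mathbf c)\ge\Phi_*$ at all
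 its marks, then $\mathbf c$ has a period of length $N$ with $M$ ones such
 that $N^2-6M^2\in\{1,-2\}$.
\item[ii)] For each $\eta>0$ there are finite words $U,V$ of different
 positive slopes such that $\Phi_n>\Phi_*-\eta$ at all marks of every doubly
 infinite concatenation of $U$ and $V$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Comparing a mark with $\Phi_*$.} If $c_{n+1}=1$, then
$\log(\Phi_n/\Phi_*)=\re P+O(z^2)<0$. If $c_{n+1}=0$, consider the words
$\sL=c_{n-1}c_{n-2}\ldots$ and $\sR=c_{n+2}c_{n+3}\ldots$. Let $m$ be the
first position at which one of them differs from $\varphi$. Then
$$ \log(\Phi_n/\Phi_*)=z^m\big((\sR_m-\varphi_m)\re(P\zeta^m)
   +(\sL_m-\varphi_m)\re(Q\zeta^m)\big)+O(z^{m+2}), $$
with constants depending only on $C_0$. Both real parts have exact order $z$.
They are positive for $m\equiv1,2,3\bmod 6$ and negative otherwise. Call a
deviation from $\varphi$ at position $m$ a {\em gain} or a {\em loss}
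according as its term is positive or negative. If all deviations at the first
position are losses, then $\Phi_n<\Phi_*$; if all are gains, then
$\Phi_n>\Phi_*$.

\smallskip
{\em Christoffel words.} We use the following standard facts
\cite[Part I]{BLRS}. The Christoffel word of reduced slope $M/N\in(0,1)$ has
the letters $\lfloor(m+1)M/N\rfloor-\lfloor mM/N\rfloor$, $0\le m<N$, and is
of the form $0w1$ with a palindrome $w$. If the slopes of two such words $U,V$
are Farey neighbours in increasing order, then $UV$ is the Christoffel word of
their mediant.

A {\em node} is a Christoffel word $W=0w1$ whose slope lies on the
Stern--Brocot path to $1/\sqrt6=[0;2,\ov{2,4}\,]$. It is {\em low} or
{\em high} according as its slope is smaller or larger than $1/\sqrt6$. No
fraction with smaller denominator separates its slope from $1/\sqrt6$. Hence
$\varphi$ begins with $w1$ if $W$ is low, and with $w0$ if $W$ is high. A word
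that begins with $w$ followed by the other letter {\em leaves $\varphi$ at
$W$}. This deviation is at position $|W|-1$. So it is a gain exactly when $W$
is high and $|W|\equiv2,3,4$, or $W$ is low and $|W|\equiv5,0,1\bmod6$.

Put $(U_0,V_0)=(001,01)$ and
$$ (U_{i+1},V_{i+1})=\begin{cases}(U_iV_i,\ U_iV_i^2)&\text{for even }i,\\
   (U_i^4V_i,\ U_i^3V_i)&\text{for odd }i.\end{cases} $$
By the continued fraction, the $U_i$ are low nodes and the $V_i$ are high
nodes. The slope of the shorter word of each pair is a convergent, and so
satisfies $N^2-6M^2\in\{1,-2\}$. Induction gives the following table, in
which $(U,V)=(U_i,V_i)$.
$$ \begin{array}{|c|cccccc|}\hline
 i\text{ even} & V & U & UV & UV^2 & & \\
 \text{length mod }6 & \pm2 & 3 & \mp1 & \pm1 & & \\
 & \text{high}&\text{low}&\text{low}&\text{high}& &\\
 & \text{gain}&\text{loss}&\text{gain}&\text{loss}& &\\ \hline
 i\text{ odd} & U & V & UV & U^2V & U^3V & U^4V\\
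 \text{length mod }6 & \mp1 & \pm1 & 0 & \mp1 & \mp2 & 3\\
 & \text{low}&\text{high}&\text{high}&\text{high}&\text{high}&\text{low}\\
 & \text{gain}&\text{loss}&\text{loss}&\text{loss}&\text{gain}&\text{loss}\\
 \hline\end{array} $$
A junction of two Christoffel words reads $1|0$ and so defines a mark. If
$0w1$ precedes the junction, then $\sL$ begins with $w0$. If it follows the
junction, then $\sR$ begins with $w1$.

\smallskip
{\em Proof of} i). For the zero word take $(N,M)=(1,0)$. Otherwise, the
comparison above excludes the factor $11$, and then also $1000$, which gives
a loss at position $2$. So $\mathbf c$ is a concatenation of $U_0$ and $V_0$.

Suppose that $\mathbf c$ is a concatenation of $U=U_i$ and $V=V_i$ in which
the longer word occurs. We show that it is a concatenation of $U_{i+1}$ and
$V_{i+1}$. Let $i$ be odd, put $r=3$, and write $U=0p1$ and $U^jV=0w_j1$.
Since $w_{j+1}$ is a palindrome, $w_{j+1}=p10w_j=w_j01p$. Every $w_j$ begins
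with $p1$; for $w_0$ this holds because it is a prefix of $\varphi$ longer
than $p$.

Let $j\ge0$ be the smallest number of $U$'s between two consecutive $V$'s.
Then there is a junction $U^jV|U^jV$, where $\sL$ begins with $w_j0$ and
$\sR$ with $w_j1$. If $j<r$, then $\sR$ leaves $\varphi$ with a loss while
$\sL$ still agrees with $\varphi$. Hence $j\ge r$.

Next consider a junction $V|U^jV$ with $j\ge r+2$. Here $\sR$ begins with
$w_{r+1}0$, a loss at the low node $U^{r+1}V$. If the junction is preceded by
$U^{r+1}V$, then $\sL$ has the same loss. If not, it is preceded by
$U^rVU^rV$. Then $\sL$ begins with $w_r01w_r$, hence with
$w_r01p1=w_{r+1}1$, in agreement with $\varphi$. Both cases give
$\Phi_n<\Phi_*$. So all runs of $U$'s have length $r$ or $r+1$, as required.

For even $i$ the same argument applies with $r=1$, after interchanging left
and right, $0$ and $1$, and $U$ and $V$.

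The slope of a period of $\mathbf c$ is rational, so it cannot lie between
the slopes of $U_i$ and $V_i$ for all $i$. Therefore, for some $i$, the word
$\mathbf c$ is the repetition of the shorter of $U_i$ and $V_i$. This
proves i).

\smallskip
{\em Proof of} ii). Take a concatenation of $U_i$ and $V_i$, and decompose it
into words of each level $i'\le i$. Every mark is a junction of level $0$.
Suppose that it is a junction of level $i'<i$ but not of level $i'+1$, say
with $i'$ odd. In the notation above it is of type $U|U$ or $U|V$. Then $\sL$
begins with $p0$, a gain at $U$, while $\sR$ begins with $p1$ and agrees with
$\varphi$. So $\Phi_n>\Phi_*$, and the case of even $i'$ is symmetric. At a
junction of level $i$, both $\sL$ and $\sR$ agree with $\varphi$ in the first
$\min(|U_i|,|V_i|)-2$ letters. It remains to take $i$ large.
\end{proof}

\section{A family of quartic fields}\label{SF}

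We choose three parameters in turn: a large prime $\ell$, an odd integer $s$
that is large in terms of $\ell$, and an integer $k$ that is large in terms of
$\ell$ and $s$. Put $h=1/(2s)$. From now on the constants implied by
$O(\cdot)$ are absolute, and $o(\cdot)$ refers to $s\to\infty$ with $\ell$
fixed, uniformly in $k$.

Let $s_1=s$, and let $s_2,s_3$ be odd integers with $|s_j-2s|\le\ell$. The
residues of $s_1,s_2,s_3$ modulo $\ell$ will be prescribed in Lemma
\ref{LR}. Put $a_j=a_{6-j}=\theta s_j$ for $j=1,2,3$. Define $p_6=0$, $p_5=1$
and $p_{j-1}=a_jp_j-p_{j+1}$ for $1\le j\le5$. With $g=p_3=a_1a_2-1$ we have
$$ A:=p_0=a_3g^2-2a_1g,\qquad B:=p_1=a_2a_3g-2g-1, $$
and $B^2-AC=1$ for $C=a_2^2a_3-2a_2$. Put
$$ b=BC-kA,\qquad T=Ab-2B,\qquad D=b^2-4(C^2-kB). $$
Then $A/\theta$, $-b/\theta$ and $T$ are positive integers, $B$ and $D$ are
integers, and $A^2D=T^2-4$. Let $\eps>1$ and $z=1/\eps$ be the roots of
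$X^2-TX+1$. Our field is
$$ K=\Q(\theta,\eps)=\Q(\sqrt{-3},\sqrt D\,). $$
The number $\beta=(B+z)/A$ is a root of $X^2-bX+C^2-kB$. We will choose $k$
such that $D$ is squarefree and prime to $3$. Then $DR$ is a squarefree
ideal, and so $\OO_K=R+R\beta$.

\subsection*{Coordinates}

Put $a_0=b$ and extend $(a_j)$ with period $6$, so that $a_{-j}=a_j$. Consider
the sequences $S=(S_j)_{j\in\Z}$ in $\Q(\theta)$ with
\begin{equation}\label{ERec} S_{j-1}+S_{j+1}=a_jS_j. \end{equation}
They satisfy $S_6=AS_1-BS_0$. The numbers
$$ e_j=p_j+zp_{6-j}\quad(0\le j\le6),\qquad e_{j+6}=ze_j $$
form a solution of (\ref{ERec}) in $\OO_K$. Hence
\begin{align*}
 x(S)&=e_jS_{j+1}-e_{j+1}S_j=S_6-zS_0,\\
 y(S)&=e_{-j-1}S_j-e_{-j}S_{j+1}=\eps S_0-S_6
\end{align*}
do not depend on $j$. We identify $S$ with
$\xi=x(S)/(\theta A)=(S_1-\beta S_0)/\theta\in K$. Then $\OO_K$ consists of
the sequences with values in $\theta R$, and multiplication by $\eps$ is the
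shift by $6$. In particular, within a class modulo $\OO_K$ any two
consecutive entries can be changed independently by elements of $\theta R$.
The conjugate of $x$ over $\Q(\theta)$ is $-y$, so
\begin{equation}\label{ENu}
 N\xi=\kappa\,\nu(S)^2,\qquad \kappa=\frac{\eps^2}{9|A|^2},\qquad
 \nu(S)=\frac{|xy|}{\eps|A|}=\frac{|S_6-zS_0|\,|S_0-zS_6|}{|A|}.
\end{equation}

\begin{lem}\label{LN}
The numbers $\rho_j=e_j/e_{j-1}$ satisfy $\rho_j=a_j^{-1}(1+O(h^2))$, and for
every $j$ we have
$$ \nu(S)=(1+O(h^2))\,|S_{j+1}-\rho_{j+1}S_j|\,|S_j-\rho_{-j}S_{j+1}|. $$
Moreover, $|S_jS_{j+1}|\le5\nu(S)$ for some $j$.
\end{lem}

\begin{proof}
If $|e_j|\ge|e_{j-1}|$ for some $j$, then (\ref{ERec}) would make $|e_j|$
increase from there on, whereas $e_j\to0$. So $|\rho_j|<1$, and
$\rho_j=1/(a_j-\rho_{j+1})$ gives the first assertion. The two factors in the
formula are $x_j=x/e_j$ and $y_j=y/e_{-j-1}$. The formula follows because
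$$ e_je_{-j-1}(1-\rho_{j+1}\rho_{-j})=e_je_{-j-1}-e_{j+1}e_{-j}=A(\eps-z). $$
Finally, $(1-\rho_{j+1}\rho_{-j})S_j=y_j+\rho_{-j}x_j$ and
$(1-\rho_{j+1}\rho_{-j})S_{j+1}=x_j+\rho_{j+1}y_j$. Up to factors $1+O(h^2)$
this gives $|S_j|\le|y_j|+|x_{j-1}|$ and $|S_{j+1}|\le|x_j|+|y_{j+1}|$. For
$S\ne0$ take the largest $j$ with $|x_{j-1}|\le|y_j|$.
\end{proof}

\subsection*{The choice of $\ell$ and $s$}

By Hecke's theorem \cite{Hec}, the primes of $R$ in a coprime residue class
have equidistributed arguments. So there are arbitrarily large primes
$\pi\equiv1\bmod8$ in $R$ with $10^\circ<\arg\pi<20^\circ$. We take such a
$\pi$ and put $\ell=\pi\ov\pi$. This is a prime $\equiv1\bmod24$, so there is
an integer $\mu$ with $6\mu^2\equiv1\bmod\ell$.

Let $H\ge2$ be the absolute constant of Claim \ref{C1} below, and put
$$ \mathbf r=(-\theta,\,-1,\,0,\,1+\zeta,\,0,\,-\zeta). $$

\begin{lem}\label{LR}
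If $\ell$ is large, the residues of $s_1,s_2,s_3$ modulo $\ell$ can be chosen
so that a vector $(\gamma_0,\ldots,\gamma_5)\in R^6$ with all
$|\gamma_j|\le H$ satisfies
$$ \sum_{j=0}^5\gamma_j(p_j+\ov\zeta p_{6-j})\equiv0\bmod\pi $$
if and only if it is a multiple of $\mathbf r$.
\end{lem}

\begin{proof}
Regard $a_1,a_2,a_3$ as variables. Since $\deg p_j=5-j$ and $\zeta^2\ne1$,
the six polynomials $p_j+\ov\zeta p_{6-j}$ are linearly independent over
$\C$. The combination belonging to $\mathbf r$ is
$G=-\theta p_0-2p_1+3g-1=G_1a_3+G_0$, where
$$ G_1=-g(\theta g+2a_2),\qquad G_0=(2\theta a_1+7)g+1. $$
Both $g$ and $\theta g+2a_2$ are irreducible. The first clearly does not
divide $G_0$. Nor does the second, which vanishes at
$(a_1,a_2)=(0,\theta/2)$, where $G_0=-6$. So $G$ is irreducible, of degree
$5$.

Let $G'=G_1'a_3+G_0'$ belong to one of the finitely many vectors that are not
multiples of $\mathbf r$. Since $\deg G'\le5$, we have $G\nmid G'$, and hence
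$G_0'G_1-G_1'G_0\ne0$. For large $\ell$ there is a pair
$(a_1,a_2)\in(R/\pi)^2$ at which neither $G_1$ nor any of these polynomials
vanishes. Take $a_3=-G_0/G_1$, and note that $R/\pi=\Z/\ell\Z$.
\end{proof}

Next we define a number that will locate the extremal points. Put
$v_1=v_\omega=1$ and $v_{\omega^2}=\omega$. For $u\in\mu_3$ and real $E$ let
$$ X_u=Av_u-Bu+(1+\zeta)g,\qquad \psi_u(E)=|u+E|\,|X_u+\zeta E|/|A|. $$
These quantities do not depend on $k$.

\begin{lem}\label{LE}
There is an irrational number $E_*=-\frac23h+o(h)$ such that
$$ \nu_*:=\psi_1(E_*)=\psi_\omega(E_*)<\psi_{\omega^2}(E_*). $$
Moreover, $\log\nu_*=-\frac23h+o(h)$.
\end{lem}

\begin{proof}
We have $B/A=1/a_1+O(h^3)$ and $g/A=O(h^3)$. For $|E|\le h$ this gives
$\log\psi_1=E+O(h^2)$ and $\log\psi_\omega=-E/2-h+O(h^2)$. Hence
$\psi_1=\psi_\omega$ has a root $E_*$ with the stated asymptotics.

The polynomial $J(E)=|X_1+\zeta E|^2\in\Z[E]$ is monic of degree $2$. Since
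$\ov\zeta(X_1-X_\omega)=\theta B$ is purely imaginary and divisible by
$\theta$, we have $|X_\omega+\zeta E|^2=J(E)-3n$ with a constant $n\in\Z$. The
equation $\psi_1^2=\psi_\omega^2$ now reads
$$ EJ(E)+n(1-E+E^2)=0. $$
Thus $E_*$ is an algebraic integer in $(-1,0)$, and is therefore irrational.

Finally put $Z=A-B\omega$ and $Y=(1+\zeta)g+\zeta E_*$. Then
$|\omega^2+E_*|=|\omega+E_*|$, and
$$ |X_{\omega^2}+\zeta E_*|^2-|X_\omega+\zeta E_*|^2
   =|\omega Z+Y|^2-|Z+Y|^2=2\re\big((\omega-1)Z\ov Y\big). $$
The product on the right has argument $150^\circ+90^\circ-210^\circ+o(1)$, so
its real part is positive.
\end{proof}

\subsection*{The choice of $k$}

Put $\Delta=\theta\zeta\pi$. Then $|\Delta|=\sqrt{3\ell}$, and
\begin{equation}\label{EArg}
 160^\circ<\arg\Delta<170^\circ,\qquad 250^\circ<\arg(\Delta/b)<260^\circ.
\end{equation}

\begin{lem}\label{LK}
There are infinitely many $k>0$ with the following properties:
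\begin{enumerate}
\item[i)] $T\equiv1\bmod\ell^2$, and $D$ is squarefree and prime to $3$;
\item[ii)] there is a $t_*\in\theta R$ with
 $$ 3g+A(t_*+\mu\Delta)\equiv0\bmod\pi^2,\qquad
    |t_*+\Delta/3-bE_*|\le2. $$
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{LR} we have $\pi\nmid A$. So the congruence in ii) determines
$t_*$ modulo $\theta\pi^2R$. The real parts of this lattice form
$\frac32\Z$, because no rational prime divides $\pi^2$. We may therefore
assume $|\re(t_*+\Delta/3)|\le1$, and may still change $t_*$ by
$\theta\ell^2\Z$. Since $bE_*$ is purely imaginary, ii) holds whenever
$k(A/\theta)E_*/\ell^2$ lies in a certain interval modulo $1$. As $E_*$ is
irrational, Weyl's theorem shows that these $k$ have the same positive
relative density in every arithmetic progression.

As a polynomial in $k$, $D$ is quadratic with discriminant $16$. For an odd
prime $q$ it thus has at most two roots modulo $q$, and at most two modulo
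$q^2$. It is always odd, because $A\equiv0$ and $B\equiv C\equiv1\bmod2$. Fix
$k$ modulo $3\ell^2$ so that $3\nmid D$ and $T\equiv1\bmod\ell^2$; then also
$\ell\nmid D$. Since $\prod_{q\ge5}(1-2/q^2)>0$, the $k$ in this progression
that satisfy the interval condition, and $q^2\nmid D$ for all primes
$q\le q_0$, have a density bounded below independently of $q_0$.

On the other hand, the number of $k\le X$ with $q^2\mid D$ for some prime
$q>q_0$ is at most $\sum2(X/q^2+1)$. The sum runs over the primes $q>q_0$ up
to a fixed multiple of $X$, so these $k$ have upper density at most $2/q_0$.
It remains to take $q_0$ large.
\end{proof}

For such $k$ we have $X^2-TX+1\equiv(X-\zeta)(X-\ov\zeta)\bmod\pi^2$. So
$\fp=(\pi,\eps-\zeta)$ is a prime ideal of norm $\ell$, the completion of
$\OO_K$ at $\fp$ is $\Z_\ell$, and $v_\fp(\pi)=1$. Moreover
$$ \alpha:=\zeta z\equiv1\bmod\fp^2. $$
In particular $e_j\equiv p_j+\ov\zeta p_{6-j}\bmod\fp$, so Lemma \ref{LR}
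lists the small linear relations between $e_0,\ldots,e_5$ modulo $\fp$.

\section{Weighted norms in $\Q(\sqrt{-3},\sqrt D\,)$}

We can now state the main result.

\begin{thm}\label{TM}
Let $\ell$ and $s$ be as in Section \ref{SF}, and let $k$ be any sufficiently
large integer given by Lemma \ref{LK}. Let $K$, $\fp$ and $\eps$ be the
corresponding field, prime ideal and unit. There are nonzero algebraic numbers
$\tau_0,P,Q$ such that, for every $c\ge\ell+1$,
$$ M(\OO_K,f_{\fp,c})=\tau:=\tau_0\,\big|(1+PF)(1+QF)\big|^2, $$
where
$$ F=\sum_{m\ge1}\Big(\Big\lfloor\frac{m+1}{\sqrt6}\Big\rfloor
     -\Big\lfloor\frac m{\sqrt6}\Big\rfloor\Big)\Big(\frac\zeta\eps\Big)^m. $$
This minimum is transcendental, not attained and not isolated. As $k$ varies
we obtain infinitely many fields, and their minima are algebraically
independent.
\end{thm}

Until the end of Claim \ref{C3} we consider a class $\xi+\OO_K$ with
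$v_\fp(\xi)\ge0$. Call an element $S$ of the class {\em blocked} if
$v_\fp(x(S))>0$, and {\em free} otherwise. Since $\theta A$ is a $\fp$-unit,
$f_{\fp,c}$ equals the norm on free elements. Put
$$ m(\xi)=\inf\{\nu(S): S\in\xi+\OO_K\text{ free}\}. $$
The vector $\mathbf r$ has four nonzero entries, so Lemma \ref{LR} has the
following consequence.
\begin{quotation}\noindent
$(*)$ If two distinct elements of the class differ by at most $2$ in each of
two consecutive entries, then at least one of them is free.
\end{quotation}

\begin{claim}\label{C1}
If $\log m(\xi)\ge-h$, then there are signs $\sigma_j$ and numbers $E_j=O(h)$
such that $S_j\equiv\sigma_j+E_j\bmod\theta R$ on the class. The numbers
\begin{equation}\label{Ed} d_j=a_jE_j-E_{j-1}-E_{j+1} \end{equation}
lie in $R$ and satisfy $d_j\equiv\sigma_{j-1}+\sigma_{j+1}\bmod\theta$. For
$6\nmid j$ we have $|d_j|\le H-1$, with an absolute constant $H$.
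\end{claim}

Let $r_j\le1$ be the distance from $S_j$ to the hexagonal lattice $\theta R$.
Seen from a nearest lattice point, one of its six neighbours lies within
$30^\circ$ of the direction of $S_j$. Its distance $r_j'$ from $S_j$ satisfies
$r_j'^2\le r_j^2-3r_j+3$, and hence
$$ (r_jr_j')^2\le r_j\big(1-(1-r_j)^3\big)\le r_j. $$
By Lemma \ref{LN}, $\nu(S)=|S_jS_{j+1}|+O(h)$ when these two entries are
bounded. If the element with $|S_j|=r_j$ and $|S_{j+1}|=r_{j+1}$ is free, then
$r_jr_{j+1}\ge1-O(h)$. If it is blocked, then $(*)$ shows that both
$r_jr_{j+1}'$ and $r_j'r_{j+1}$ are at least $1-O(h)$. Multiplying these, we
reach the same conclusion.

So $S_j$ lies within $O(h)$ of a vertex of a Voronoi cell, that is, of
$\pm1+\theta R$. The assertions on $d_j$ follow from (\ref{ERec}), since
$a_j\in\theta R$ and $a_j=O(1/h)$ for $6\nmid j$. We have used only $(*)$, so
$H$ can be fixed before $\ell$.

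\medskip

For $u\in\sigma_j\mu_3$ and $v\in\sigma_{j+1}\mu_3$, let $S(j;u,v)$ be the
element of the class with $S_j=u+E_j$ and $S_{j+1}=v+E_{j+1}$. We call these
the {\em near} elements. By $(*)$, for each $j$ at most one of the nine is
blocked. Summation by parts in (\ref{Ed}) gives, for $S(j;u,v)$,
\begin{equation}\label{Exy}
 x=e_jv-e_{j+1}u+\sum_{i>j}d_ie_i,\qquad
 y=e_{-j-1}u-e_{-j}v+\sum_{i\le j}d_ie_{-i}.
\end{equation}
Lemma \ref{LN} gives
$$ \log\nu=\re\big((E_j-v/a_j)\ov u\big)
           +\re\big((E_{j+1}-u/a_{j+1})\ov v\big)+O(h^2). $$
For $6\nmid j$ we have $E_j=d_j/a_j+O(h^2)$. Put $I(w)=2\im(w)/\sqrt3$, so
that $\re(w/a_j)=I(w)/(2s_j)$ for $j=1,2,3$. With
$(q_1,\ldots,q_5)=(1,\frac12,\frac12,\frac12,1)$ we obtain
$\log\nu=hV+o(h)$, where
\begin{equation}\label{EV}
 V=\begin{cases}
 h^{-1}\re(E_0\ov u)+I((d_1-u)\ov v)& (j=0),\\
 q_jI(d_j\ov u)+q_{j+1}I(d_{j+1}\ov v)+(q_j-q_{j+1})I(u\ov v)&(1\le j\le4),\\
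 h^{-1}\re(E_6\ov v)+I((d_5-v)\ov u)&(j=5).\end{cases}
\end{equation}
The same formulas hold after shifting the indices by multiples of $6$.

For $w\in R\setminus\{0\}$ and a fixed sign $\sigma$, the three numbers
$I(w\ov v)$, $v\in\sigma\mu_3$, are integers with sum $0$, and they are not
all $0$. So one of them is at most $-1$. If $w$ is a unit, they are $-1,0,1$.

\begin{claim}\label{C2}
Assume that $\log m(\xi)\ge-0.9h$. After multiplying $\xi$ by a power of
$\zeta$ we have $\sigma_0=\sigma_1=1$, $\sigma_{j+2}=-\sigma_j$, and
\begin{equation}\label{EPat}
 d_{6n}=\zeta^nt_n,\qquad d_{6n+3}=\zeta^n(1+\zeta),\qquad
 d_j=0\quad(3\nmid j),
\end{equation}
with $t_n\in\theta R$. The blocked near elements are
\begin{equation}\label{EBl}
 S(6n;\zeta^n,\zeta^n\omega^2)\quad\text{and}\quad
 S(6n+5;\zeta^n,\zeta^{n+1})\qquad(n\in\Z).
\end{equation}
\end{claim}

By assumption, every near element with $V\le-1$ is blocked. For each $n$
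choose $u_n\in\sigma_{6n}\mu_3$ with $\re(E_{6n}\ov u_n)\le0$. The numbers
$d_{6n\pm1}-u_n$ are congruent to $\sigma_{6n\pm2}$ modulo $\theta$, and so
are not zero. By (\ref{EV}) there are thus blocked elements $S(0;u_0,v)$ and
$S(5;v',u_1)$. Subtract their values of $x$, using (\ref{Exy}) and
$e_6\equiv\ov\zeta e_0\bmod\fp$. Lemma \ref{LR} yields
$$ (v+\ov\zeta v',\ d_1-u_0,\ d_2,\ d_3,\ d_4,\ d_5-u_1)=\lambda\mathbf r. $$
Here $\lambda=u_0-d_1$ is a nonzero element of $R$ with $|\lambda\theta|\le2$,
hence a unit. Multiplying $\xi$ by $\ov\lambda$, we may assume $\lambda=1$.
Then $d_2=d_4=0$, $d_3=1+\zeta$, and
$\{v,\ov\zeta v'\}=\{\omega^2,\ov\zeta\}$.

Suppose that $d_1\ne0$, and choose $u\in\sigma_1\mu_3$ with
$I(d_1\ov u)\le-1$. Two of the three elements $S(1;u,\cdot)$ then have
$V\le-1$, which contradicts $(*)$. So $d_1=0$, and likewise $d_5=0$. This
means that $u_0=1$ and $u_1=\zeta$.

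Suppose that $v=\ov\zeta$. Then $\sigma_1=-1$, and $d_2=0$ gives $\sigma_3=1$.
Since $I((1+\zeta)\ov\omega)=-2$, all three elements $S(2;\cdot,\omega)$ have
$V=-1$, again contradicting $(*)$. So $v=\omega^2$ and $v'=1$.

The same argument applies between $6n$ and $6n+6$ for every $n$. It gives
$u_{n+1}=\zeta u_n$, and the claim follows.

\medskip

Let $x^{(n)}$ be the value of $x$ at the first element in (\ref{EBl}), divided
by $\alpha^n$. By (\ref{Exy}),
\begin{equation}\label{EG}
 x^{(n)}=\alpha x^{(n+1)}+\Gamma(t_{n+1}),\qquad
 \Gamma(t)=(1-\alpha)(e_0\omega^2-e_1)+(1+\zeta)e_3+A\alpha t.
\end{equation}
Since $\alpha\equiv1\bmod\fp^2$, Lemma \ref{LK} shows that
\begin{equation}\label{EG2}
 \Gamma(t)\equiv3g+At\equiv A(t-t_*-\mu\Delta)\bmod\fp^2.
\end{equation}
All $x^{(n)}$ have positive valuation, so $\Gamma(t_n)\in\fp$. Therefore
$$ t_n=t_*+c_n\Delta\quad\text{with }c_n\in R. $$
The sequence $(c_n)$ is periodic, because a power of $\eps$ fixes the class.
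Put $\delta=|\Delta/b|$; this tends to $0$ as $k\to\infty$.

\begin{claim}\label{C3}
If $\log m(\xi)\ge\log\nu_*-0.55\delta$, then Claim \ref{C2} applies, and
$c_n\in\{0,1\}$ for all $n$.
\end{claim}

The first assertion follows from Lemma \ref{LE}. Write
$E_{6n}=\zeta^n(E_*+w_n)$ and $W=\max|w_n|=O(h)$. By (\ref{Ed}) and Lemma
\ref{LK},
\begin{equation}\label{Ew}
 w_n=(c_n-\tfrac13)\Delta/b+O(\delta/\sqrt\ell\,).
\end{equation}

The element $S(0;u,v_u)$ has $S_0=u+E_0$ and $S_6=X_u+E_6$. The map
$S_j\mapsto(-1)^j\ov{S_{-j}}$ preserves (\ref{ERec}), the function $\nu$, the
signs $\sigma_j$ and the shape (\ref{EPat}). Correspondingly, the element
$S(-1;-\ov{v_u},\ov u)$ has $S_0=\ov u+E_0$ and $S_{-6}=\ov{X_u}+E_{-6}$.
These six elements, and their analogues at $6n$ (rotated by $\zeta^n$), will
be called {\em critical}. They are not listed in (\ref{EBl}), so they are
free. By (\ref{ENu}), the values of $\log\nu$ at the critical elements at $6n$
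are
\begin{equation}\label{ECr}
 \log\psi_u(E_*)+\re(w_n\ov u)\quad\text{and}\quad
 \log\psi_u(E_*)+\re(w_nu)\qquad(u\in\mu_3),
\end{equation}
respectively, up to errors $O(hW+\delta/\sqrt\ell\,)$. Here we used that
$z|A|=O(1/|b|)$.

Put $\|w\|=\max_{u\in\mu_3}\re(-w\ov u)$, so that $\|w\|\ge|w|/2$. Since
$\psi_1(E_*)=\psi_\omega(E_*)=\nu_*$, we get
$\|w_n\|\le0.55\delta+O(hW+\delta/\sqrt\ell\,)$. This implies first
$W\le2\delta$, and then
$$ \|(c_n-\tfrac13)\Delta/b\|\le0.56\delta. $$
If $c_n=\zeta^{\pm1}$, then $c_n-\frac13$ has modulus $\sqrt7/3$ and argument
$\pm79.1\ldots^\circ$. By (\ref{EArg}), the direction of
$(c_n-\frac13)\Delta/b$ is then within $40^\circ$ of that of some $-u$. So the
left hand side is at least $\frac{\sqrt7}3\delta\cos40^\circ>0.6\delta$. Any
other $c_n\ne0,1$ has $|c_n-\frac13|\ge\sqrt{13}/3>1.2$, and the left hand
side again exceeds $0.6\delta$. This proves the claim.

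\medskip

Conversely, let $\mathbf c\in\{0,1\}^\Z$ be periodic. Define $d_j$ by
(\ref{EPat}) with $t_n=t_*+c_n\Delta$. The system (\ref{Ed}) is diagonally
dominant, so it has a unique bounded solution $(E_j)$. This solution is
periodic, lies in $\Q(\theta)$, and is $O(h)$ because all $d_j/a_j$ are.
Since all $d_j$ lie in $\theta R$, the congruences $S_j\equiv\sigma_j+E_j$,
with the signs of Claim \ref{C2}, define a class $\xi_{\mathbf c}+\OO_K$.
Formulas (\ref{Exy}), (\ref{EV}) and (\ref{EG})--(\ref{ECr}) hold for it.

Call $\mathbf c$ {\em admissible} if $v_\fp(x^{(0)})>0$. In this case
$v_\fp(\xi_{\mathbf c})\ge0$, and all elements (\ref{EBl}) are blocked, by
(\ref{EG}), (\ref{EG2}) and the relation $\mathbf r$. The words found in Claim
\ref{C3} are admissible.

\begin{claim}\label{C4}
There are algebraic numbers $\nu_0>0$, $P$ and $Q$, satisfying (\ref{EPQ})
with $C_0$ independent of $k$, such that every admissible $\mathbf c\ne0$ has
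$$ m(\xi_{\mathbf c})=\nu_0\min_{c_n=1}\Phi_n(\mathbf c). $$
All elements of $\xi_{\mathbf c}+\OO_K$, blocked or not, satisfy
$\nu\ge1-O(h)$. Moreover,
$$ \log\nu_*-0.55\delta\le\log(\nu_0\Phi_*)\le\log\nu_*. $$
\end{claim}

Every entry $S_j$ lies within $O(h)$ of an element of $R\setminus\theta R$,
and such an element has modulus $1$ or at least $2$. If $\nu(S)\le\frac32$,
then Lemma \ref{LN} gives a $j$ for which $S_j$ and $S_{j+1}$ are bounded, and
$\nu(S)=|S_jS_{j+1}|+O(h)$. So $S$ is a near element, and $\nu(S)=1+O(h)$.

We now evaluate (\ref{EV}). For $1\le j\le4$ we find $V\ge-\frac12$, because
$I((1+\zeta)\ov u)$ takes the values $2,-1,-1$ on $-\mu_3$. For $j=0$ we use
$E_0=-\frac23h+o(h)$. Up to $o(1)$, the values of $V$ are
$-\frac53,-\frac23,\frac13$ for $u=1$, and $-\frac23,\frac13,\frac43$ for
$u\ne1$. The value $-\frac53$ belongs to the blocked element, and the values
$-\frac23$ to the critical elements. The case $j=5$ is symmetric. So
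$m(\xi_{\mathbf c})$ is the minimum of $\nu$ over the critical elements.

If $c_n=1$, then by (\ref{EArg}), (\ref{Ew}) and (\ref{ECr}) the element
$S(6n;\zeta^n\omega,\zeta^n)$ has
\begin{equation}\label{EB}
 -0.52\delta\le\log(\nu/\nu_*)\le-0.42\delta,
\end{equation}
because $\frac23\cos40^\circ<0.511$ and $\frac23\cos50^\circ>0.428$. All other
critical elements have $\log(\nu/\nu_*)\ge-0.34\delta$. For $c_n=0$ this
holds because $|w_n|$ is close to $\delta/3$. For $c_n=1$ it follows from
$\frac23\cos70^\circ<\frac13$, from $\re(w_n\omega)>0$, and from the
inequality $\psi_{\omega^2}(E_*)>\nu_*$, which does not depend on $k$.

It remains to compute $\nu$ at $S(0;\omega,1)$ when $c_0=1$; the other marks
are obtained by shifting. By (\ref{Exy}),
$$ x=x_*+A\Delta\sum_{m\ge1}c_m\alpha^m,\qquad
   y=y_*+A\Delta\sum_{m\ge1}c_{-m}\ov\alpha^{\,m}. $$
The numbers $x_*$ and $y_*$ do not depend on $\mathbf c$, and they lie in $K$
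because they are sums of geometric series. From $S_0=\omega+E_0$ and
$S_6=X_\omega+E_6$ we get $x_*=A(1+O(h))$ and $y_*=\eps\omega(1+O(h))$. Thus
$\nu=\nu_0\Phi_0(\mathbf c)$ with
$$ \nu_0=\frac{|x_*y_*|}{\eps|A|},\qquad P=\frac{A\Delta\alpha}{x_*},\qquad
   \ov Q=\frac{A\Delta}{y_*}. $$
Up to factors $1+O(h)$ we have $P=\Delta\zeta z$ and
$Q=\ov{A\Delta}\,\omega z$. Since $\arg A=90^\circ$, (\ref{EArg}) gives
(\ref{EPQ}). Finally, $\Phi_*$ is a limit of values $\Phi_0(\mathbf c)$ for
periodic words with $c_0=1$, and (\ref{EB}) holds for these whether or not
they are admissible. This gives the last assertion.

\begin{claim}\label{C5}
Every $\xi$ with $v_\fp(\xi)\ge0$ satisfies $m(\xi)<\nu_0\Phi_*$.
\end{claim}

Otherwise Claims \ref{C3} and \ref{C4} give an admissible word with
$\Phi_n\ge\Phi_*$ at all its marks. By Proposition \ref{PW} i), it has a
period of length $N$ with $M$ ones such that $N^2-6M^2\in\{1,-2\}$. By
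(\ref{EG}) and (\ref{EG2}),
$$ (1-\alpha^N)x^{(0)}=\sum_{n=1}^N\alpha^{n-1}\Gamma(t_n)
   \equiv A\Delta(M-\mu N)\bmod\fp^2. $$
The left hand side has valuation at least $2$, and $v_\fp(A\Delta)=1$. So
$M\equiv\mu N\bmod\ell$. Then $\ell$ divides $N^2-6M^2$, a contradiction.

\begin{claim}\label{C6}
If $U$ and $V$ are finite words of different slopes, then some periodic
concatenation of $U$ and $V$ is admissible.
\end{claim}

Attach to the letter $a\in\{0,1\}$ the affine map
$X\mapsto\alpha X+\Gamma(t_*+a\Delta)$ of $\Z_\ell$, and to a finite word the
composition of the maps of its letters. By (\ref{EG}), the number $x^{(0)}$ of
a periodic word is the unique fixed point of the map attached to its period.
As a complex number, this element of $K$ equals
$\sum_{n\ge1}\alpha^{n-1}\Gamma(t_n)$. Since $|\alpha|<\frac12$, different
periodic words have different fixed points. So the maps of $U$ and $V$ do not
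commute.

Let $\mathcal G$ be the closure of the semigroup they generate in the compact
group $\Z_\ell\rtimes\Z_\ell^\times$. Being a closed subsemigroup of a compact
group, $\mathcal G$ is a group. It contains the commutator of the two maps,
which is a nontrivial translation. Hence it contains all translations by
$\ell^e\Z_\ell$ for some $e$. A suitable power of the map of $U$ has
translation part in $\ell^e\Z_\ell$, and its multiplier $\lambda$ is not $1$
because $\alpha$ is not a root of unity. Therefore $\mathcal G$ contains
$X\mapsto\lambda X$.

Any affine map sufficiently close to this one has its fixed point in
$\ell\Z_\ell$. Some word in $U$ and $V$ gives such a map, and its repetition
is admissible.

\begin{proof}[Proof of Theorem \ref{TM}]
Put $\tau_0=\kappa\nu_0^2$. Then $\tau=\kappa(\nu_0\Phi_*)^2=\kappa(1+O(h))$.
Let $c\ge\ell+1$, and recall that $h$ is small in terms of $\ell$.

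Every class has an element with $|S_0|,|S_1|\le1$, and its norm is at most
$\kappa(1+O(h))$. If $v_\fp(\xi)<0$, this gives
$$ M(\xi,f_{\fp,c})\le\frac\ell{\ell+1}\,\kappa\,(1+O(h))<\tau. $$
If $v_\fp(\xi)\ge0$, then $M(\xi,f_{\fp,c})\le\kappa\,m(\xi)^2<\tau$ by Claim
\ref{C5}.

Now let $0<\eta<\Phi_*$. By Proposition \ref{PW} ii) and Claims \ref{C6} and
\ref{C4}, there is an admissible $\mathbf c\ne0$ with
$m(\xi_{\mathbf c})>\nu_0(\Phi_*-\eta)$. The blocked elements of its class
have weighted norm at least $\frac{\ell+1}\ell\kappa(1-O(h))>\tau$. Hence
$$ M(\xi_{\mathbf c},f_{\fp,c})=\kappa\,m(\xi_{\mathbf c})^2
   >\tau_0(\Phi_*-\eta)^2. $$
So the Euclidean minimum is $\tau$, and it is neither attained nor isolated.

Masser \cite{Mas} proved the following. If $w>0$ is a real quadratic
irrational and $\alpha_1,\ldots,\alpha_n$ are distinct algebraic numbers with
$0<|\alpha_i|<1$, then the numbers $\sum_{m\ge1}\lfloor mw\rfloor\alpha_i^m$
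are algebraically independent. In our case
$$ F=F(\alpha)=(\alpha^{-1}-1)\sum_{m\ge1}\lfloor m/\sqrt6\rfloor\alpha^m,
   \qquad \ov F=F(\ov\alpha). $$
As $k$ varies, the numbers $\alpha=\zeta/\eps$ and $\ov\alpha=\ov\zeta/\eps$
are all distinct. So all the numbers $F$ and $\ov F$ together are
algebraically independent. Each $\tau$ is a nonconstant polynomial, with
algebraic coefficients, in its own pair $F,\ov F$. Hence the numbers $\tau$
are algebraically independent, and in particular transcendental. Finally, $D$
is squarefree and $|D|\to\infty$, so there are infinitely many fields.
\end{proof}

\section{Some Open Problems}

The main question remains whether the Euclidean minimum for the usual norm is
rational in unit rank $1$. Our argument does not decide this. The periodic
words that come from the convergents of $1/\sqrt6$ have values larger than
$\Phi_*$, and it is the weight that removes them in Claim \ref{C5}.

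Can $M(\OO_K,f_{\fp,c})$ be transcendental for a real quadratic field and a
rational weight? There a unit can only change signs, so the rotation behind
Proposition \ref{PW} is not available. In a complex cubic field the unit
rotates through an irrational angle. We expect transcendental minima in that
case as well, but have no proof.

Finally, the minima in Theorem \ref{TM} are large, of size about $|b|^2/9$.
It would be interesting to find a transcendental minimum smaller than $1$, or
a prime ideal whose Euclidean window in the sense of \cite{CL} has a
transcendental endpoint.

\begin{thebibliography}{99}

\bibitem{BSD} E.~S. Barnes, H.~P.~F. Swinnerton-Dyer,
{\em The inhomogeneous minima of binary quadratic forms I, II},
Acta Math. {\bf 87} (1952), 259--323; {\bf 88} (1952), 279--316.

\bibitem{BLRS} J. Berstel, A. Lauve, C. Reutenauer, F. Saliola,
{\em Combinatorics on Words: Christoffel Words and Repetitions in Words},
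CRM Monograph Series {\bf 27}, Amer. Math. Soc., 2009.

\bibitem{Car} D.~A. Cardon,
{\em The exact Euclidean window of $\Z[\sqrt{14}\,]$}, arXiv:2610.24309.

\bibitem{CL} S. Cavallar, F. Lemmermeyer, {\em Euclidean windows},
LMS J. Comput. Math. {\bf 3} (2000), 336--355; arXiv:1202.6020.

\bibitem{Cer} J.-P. Cerri, {\em Inhomogeneous and Euclidean spectra of number
fields with unit rank strictly greater than $1$},
J. Reine Angew. Math. {\bf 592} (2006), 49--62.

\bibitem{Cla} D.~A. Clark, {\em A quadratic field which is Euclidean but not
norm-Euclidean}, Manuscripta Math. {\bf 83} (1994), 327--330.

\bibitem{Hec} E. Hecke, {\em Eine neue Art von Zetafunktionen und ihre
Beziehungen zur Verteilung der Primzahlen II},
Math. Z. {\bf 6} (1920), 11--51.

\bibitem{KS} H. Kaneko, W. Steiner,
{\em Markoff--Lagrange spectrum of one-sided shifts}, arXiv:2310.05454.

\bibitem{Len} H.~W. Lenstra, {\em Lectures on Euclidean rings},
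Bielefeld, 1974.

\bibitem{Mas} D.~W. Masser, {\em Algebraic independence properties of the
Hecke--Mahler series}, Quart. J. Math. Oxford (2) {\bf 50} (1999), 207--230.

\bibitem{Ram} N. Ramsey, {\em Some dynamics in real quadratic fields with
applications to inhomogeneous minima}, arXiv:2206.12345.

\bibitem{SW} U. Shapira, Z. Wang, {\em Remarks on Euclidean minima},
arXiv:1207.5101.

\end{thebibliography}
\end{document}
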